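\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\I}{\mathbb{I}_d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Concave maximization and the Euler equations]
{Concave maximization for the Euler equations: absence of a duality gap
and recovery of solutions for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}
Brenier attached a concave maximization problem to the incompressible Euler
equations and showed that it recovers smooth solutions for short times. We prove
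that this problem has no duality gap, for every $L^2$ initial condition, every
final time and every dimension $d\ge2$. With an exponential weight in time, its
maximizers approach dissipative solutions as the rate tends to infinity. They
converge strongly to the admissible weak solution for as long as that solution is
unique, with no regularity assumption. Treating the weight as an unknown gives a
single concave problem whose value decides whether uniqueness holds. For
stationary flows the answer is an explicit Osgood condition.

\subsection*{Keywords}
Euler equations, convex duality, convex integration, dissipative solutions,
weak-strong uniqueness

\section*{Introduction}
Let $D=\mathbb{R}^d/\mathbb{Z}^d$ with $d\ge2$, let $T>0$, and set
$Q=[0,T]\times D$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
norm and inner product of $L^2(D)$, $H$ for the space of divergence-free $L^2$
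fields, $\PP$ for the orthogonal projection onto $H$, and $\nabla^s$ for the
symmetric gradient. Fix $P_0\in H$ and put $K_0=\frac12\|P_0\|^2$. A
\emph{weak solution} of the Euler equations with initial condition $P_0$ is a
field $V\in L^2(0,T;H)$ such that
\begin{equation}\label{weak}
\int_Q \left(V\cdot\partial_tA+V\otimes V:\nabla^sA\right)
+\langle P_0,A(0)\rangle=0
\end{equation}
for all smooth divergence-free $A$ with $A(T)=0$. It is \emph{admissible} if
$\|V(t)\|\le\|P_0\|$ for almost every $t$, and \emph{conservative} if equality
holds for almost every $t$.

Brenier \cite{Br} considered the infimum $\mathcal I$ of $\frac12\int_Q|V|^2$
over all weak solutions. Using (\ref{weak}) as a constraint, he obtained the dual
concave problem
$$
\mathcal J=\sup_{(E,B)}\;-\int_Q\Big(\frac12E\cdot(\I+2B)^{-1}E+P_0\cdot E\Big),
\qquad \partial_tB=\nabla^s\PP E,\quad B(T)=0 .
$$
He proved that $\mathcal J\le\mathcal I$, that the supremum is attained, and
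that for continuous $P_0$ it is the infimum of the energy over sub-solutions. He
also proved that a smooth solution can be recovered from a maximizer if $T$ is
small.

Vorotnikov \cite{Vo1} obtained the sharp bound $\mathcal J\le TK_0$ and a
weak-strong uniqueness theorem, and he associated a velocity $U$ with every
maximizer by averaging in time. In \cite{Vo2} he introduced weights such as
$\exp(-\gamma t)$, and so recovered strong solutions, whose symmetric gradient is
bounded, on long time intervals. Acharya, Stroffolini and Zarnescu \cite{ASZ}
recover a weak solution when it is itself inserted in the functional as a ``base
state''. In all these results the solution is either regular or known in advance.
To our knowledge, the equality $\mathcal I=\mathcal J$ was established only in
the presence of a strong solution. The relation between $U$ and the dissipative
solutions of Lions \cite{Li} is left as a question in \cite{Vo1}.

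The results below hold for every $P_0\in H$ and every $T$. After preparations in
sections \ref{weighted} and \ref{subsol}, we prove in section \ref{gap} that
$$
\mathcal I=\mathcal J ,
$$
with or without a weight (Theorem \ref{nogap}).

In section \ref{recovery} we maximize over the weight as well. The problem is
still concave, and its value $\mathcal J_\ad$ is the infimum of
$\frac12\int_Q|V|^2$ over \emph{admissible} weak solutions. We obtain
$$
\mathcal J_\ad=TK_0\quad\Longleftrightarrow\quad
\text{there is exactly one admissible weak solution,}
$$
and in that case every maximizing sequence converges to this solution (Theorem
\ref{iff}). Thus smoothness and short time are replaced by the sole requirement
that there be one solution to recover.

In section \ref{expo} we take the fixed weight $\exp(-\gamma t)$. The velocity
$U_\gamma$ of any maximizer is at distance at most $\|P_0\|/\sqrt\gamma$, in
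$L^2(Q)$, from the set of weak solutions. As $\gamma\to\infty$, its weak limit
points are dissipative solutions, and it converges strongly on every initial time
interval where the admissible solution is unique (Theorem \ref{gamma}).

Section \ref{osgood} gives an explicit test for uniqueness. It covers Yudovich's
solutions, and it is necessary and sufficient for stationary flows (Theorem
\ref{osg}).

Our main external tool is the convex integration theorem of De Lellis and
Sz\'ekelyhidi \cite{DS}. The smoothing of measure-valued sub-solutions goes back
to Sz\'ekelyhidi and Wiedemann \cite{SW}. Demmel and Wiedemann \cite{DW} recently
proved that admissible weak solutions exist for all data, and we use two ideas
found in their paper: restarting a sub-solution once it has lost energy, and
mollifying at a time-dependent scale. They also state, without proof, that
non-uniqueness is equivalent to the existence of a sub-solution with an energy
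deficit. Lemma \ref{dicho} is a version of that statement which keeps track of
the least energy.

We do not prove that maximizers are unique for general data, nor that the limits
of $U_\gamma$ remain weak solutions after uniqueness is lost.

\section{Weighted maximization problems}
\label{weighted}
A \emph{weight} is a continuous function $h:[0,T]\to(0,\infty)$. Given a weight
and $E\in L^2(Q;\mathbb R^d)$, we set
\begin{equation}\label{ABU}
\Theta(t)=\int_t^Th\,ds,\qquad A(t)=-\int_t^T\PP E\,ds,\qquad
B=\nabla^sA,\qquad U=\frac A\Theta .
\end{equation}
The velocity $U$ belongs to $C([0,T);H)$, and to $L^2(Q)$ by Hardy's inequality.
Let $\mathcal E$ be the space of those $E$ for which $B\in L^\infty(Q)$. For
$E\in\mathcal E$ define
\begin{equation}\label{F}
F_h[E]=\inf_{Z\in L^2(Q)}\int_Q\Big((Z-P_0)\cdot E+\frac12Z\cdot(h\I+2B)Z\Big).
\end{equation}
This is $-\infty$ unless $G=h\I+2B\ge0$ almost everywhere. If $G\ge0$, then
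\begin{equation}\label{Fc}
F_h[E]=\langle P_0,A(0)\rangle-\int_0^Tc(t)\,dt,\qquad
c(t)=\frac12\int_DE\cdot G^{-1}E\,dx,
\end{equation}
where $\frac12E\cdot G^{-1}E$ means $\sup_z(-E\cdot z-\frac12z\cdot Gz)$.
[Take $Z=-(G+\varepsilon\I)^{-1}E$ and use monotone convergence.] Since
$\tr B=0$, the condition $G\ge0$ gives
\begin{equation}\label{Bbound}
-h\I\le2B\le(d-1)h\I,\qquad c\ge\frac{\|E\|^2}{2dh}.
\end{equation}
We put
$$
\mathcal J_h=\sup_{E\in\mathcal E}F_h[E],\qquad
\mathcal I_h=\inf\Big\{\frac12\int_Qh|V|^2:\ V\text{ a weak solution}\Big\},
$$
so that $\mathcal J_1=\mathcal J$ and $\mathcal I_1=\mathcal I$. As in
\cite{Br,Vo2}, maximizers exist: by (\ref{Bbound}) a maximizing sequence $(E,B)$
is bounded in $L^2\times L^\infty$, and by (\ref{F}) the functional is weak-*
upper semi-continuous.

Formula (\ref{F}) also shows that $F_h[E]$ is \emph{jointly} concave in $(h,E)$.
We may therefore use $h-1\ge0$ as a Lagrange multiplier for admissibility, which
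leads to
\begin{gather*}
F_\ad[h,E]=F_h[E]-K_0\int_0^T(h-1)\,dt,\qquad
\mathcal J_\ad=\sup_{h\ge1,\ E\in\mathcal E}F_\ad[h,E],\\
\mathcal I_\ad=\inf\Big\{\frac12\int_Q|V|^2:\ V\text{ an admissible weak solution}\Big\}.
\end{gather*}

The next proposition contains weak duality and the upper bound of \cite{Vo1}.
Its last inequality is a form of the relative energy inequality of \cite{Li}.

\begin{Proposition}\label{basic}
Let $h$ be a weight and let $E\in\mathcal E$ satisfy $F_h[E]>-\infty$. Then
\begin{equation}\label{upper}
F_h[E]\le\Theta(0)K_0 .
\end{equation}
If $V$ is a weak solution and $e(t)=\frac12\|V(t)\|^2$, then
\begin{equation}\label{weakdual}
F_h[E]\le\int_0^The\,dt
\end{equation}
and, for almost every $t$,
\begin{equation}\label{master}
F_h[E]+\frac{\Theta(t)}2\|V(t)-U(t)\|^2\le\int_0^the\,ds+\Theta(t)e(t).
\end{equation}
\end{Proposition}

\subsection*{Proof of Proposition \ref{basic}}
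For almost every time and all $z\in L^2(D)$,
\begin{equation}\label{young}
c\ge-\langle E,z\rangle-\frac h2\|z\|^2-\int_Dz\cdot Bz .
\end{equation}
We have $\int_DA\cdot BA=0$. This holds for smooth divergence-free $A$, and it
extends by mollification because $B$ is bounded. So the choice $z=U$ gives
$$
c\ge-\langle E,U\rangle-\frac h2\|U\|^2=-\frac d{dt}\frac{\|A\|^2}{2\Theta}.
$$
Since $\|A(t)\|^2\le(T-t)\int_t^T\|E\|^2$, the quotient $\|A\|^2/\Theta$ tends
to $0$ at $T$. Hence
\begin{equation}\label{late}
\int_t^Tc\,ds\ge\frac{\Theta(t)}2\|U(t)\|^2 .
\end{equation}
With $t=0$ we get
$F_h[E]\le\Theta(0)\big(\langle P_0,U(0)\rangle-\frac12\|U(0)\|^2\big)$, which
implies (\ref{upper}).

Next, (\ref{weak}) remains true for the test field $\chi(t)A$, with $\chi$
smooth. Indeed, after mollification in $x$ this field is $H^1$ in time and smooth
in space, and the mollifications of $B$ converge boundedly and in measure.
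Therefore
$$
\langle V(t),A(t)\rangle-\langle P_0,A(0)\rangle
=\int_0^t\int_D(V\cdot E+V\cdot BV)
$$
for almost every $t$, and also for $t=T$ if the first term is read as $0$. The
choice $z=V$ in (\ref{young}) now gives
$$
\langle P_0,A(0)\rangle-\int_0^tc\,ds\le\langle V(t),A(t)\rangle+\int_0^the\,ds .
$$
For $t=T$ this is (\ref{weakdual}). For $t<T$ we subtract (\ref{late}) and use
$\langle V,U\rangle-\frac12\|U\|^2=e-\frac12\|V-U\|^2$ to obtain (\ref{master}).
\qed

\section{Convex duality and measure-valued sub-solutions}
\label{subsol}
Let $\mathcal X$ be the convex set of pairs $(Z,M)$, where
$Z\in L^2(Q;\mathbb R^d)$ and $M$ is a finite measure on $Q$ with values in the
symmetric matrices, such that $M\ge Z\otimes Z\,dxdt$. The \emph{energy} of such
a pair is the measure $e$ on $[0,T]$ defined by $e(I)=\frac12\tr M(I\times D)$.
We give $\mathcal X$ the weak topology for $Z$ and the weak-* topology for $M$.
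The constraint is closed, by weak lower semi-continuity of
$\int\phi\,(\xi\cdot Z)^2$ for continuous $\phi\ge0$ and $\xi\in\mathbb R^d$.
Hence the sets $\{\int h\,de\le\alpha\}$ are compact, for every weight $h$.

\begin{Definition}
A pair $(Z,M)\in\mathcal X$ is a sub-solution with initial condition $P_0$ if
\begin{equation}\label{sub}
\int_Q(Z-P_0)\cdot E+\int_QB:dM=0\qquad\text{for all smooth }E .
\end{equation}
It is admissible if $e\le K_0\,dt$.
\end{Definition}

Condition (\ref{sub}) says that $Z$ is divergence-free and that (\ref{weak})
holds with $(Z,M)$ in place of $(V,V\otimes V)$. Suppose that $e$ has a bounded
density, still denoted by $e(t)$. Then $\frac12\|Z(t)\|^2\le e(t)$ almost
everywhere, and $\langle Z(t),\phi\rangle$ is Lipschitz for smooth $\phi\in H$.
So $Z$ has a weakly continuous representative with $Z(0)=P_0$, which we always
use. Such sub-solutions can be restricted to subintervals, and they can be
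concatenated when their values agree at the junction.

\begin{Proposition}\label{minimax}
(a) For every weight $h_0$ there is a sub-solution with
$\int h_0\,de\le\mathcal J_{h_0}$.

(b) There is an admissible sub-solution with
$\int_0^Te\,dt\le\mathcal J_\ad$, and $\mathcal J_\ad\le TK_0$.
\end{Proposition}

\subsection*{Proof of Proposition \ref{minimax}}
We use the minimax argument of Fan \cite{Fa}. Let $\mathcal Y$ be the convex set
of pairs $y=(h,E)$ with $E$ smooth, where $h=h_0$ in case (a) and $h\ge h_0=1$ in
case (b). Let $J$ stand for $\mathcal J_{h_0}$ or $\mathcal J_\ad$. By
(\ref{upper}), $J$ is finite and $\mathcal J_\ad\le TK_0$. The function
$$
L(Z,M;y)=\int h\,de+\int_Q(Z-P_0)\cdot E+\int_QB:dM-K_0\int_0^T(h-h_0)\,dt
$$
is continuous and affine in $(Z,M)$, and affine in $y$. Taking $M=Z\otimes Z$ and
comparing with (\ref{F}), we see that $\inf_{\mathcal X}L(\cdot;y)\le J$ for
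every $y$.

For $\alpha>J$, consider the closed sets
$C(\alpha,y)=\{L(\cdot;y)\le\alpha\}\subset\mathcal X$. Any finitely many sets
$C(\alpha,y_1),\dots,C(\alpha,y_n)$ have a common point. Otherwise the image of
$\mathcal X$ under $(L(\cdot;y_i))_{i\le n}$ would be a convex set disjoint from
$(-\infty,\alpha]^n$. Separating these two sets would give a convex combination
$y$ of the $y_i$ with $L(\cdot;y)\ge\alpha>J$ on $\mathcal X$, a contradiction.

The sets $C(\alpha,(h_0,0))$ are compact, so some $(Z,M)$ belongs to all the
$C(\alpha,y)$. Then $L(Z,M;y)\le J$ for all $y\in\mathcal Y$. Scaling $E$ gives
(\ref{sub}). In case (b), scaling $h-1$ gives $e\le K_0\,dt$. Finally,
$y=(h_0,0)$ gives $\int h_0\,de\le J$. \qed

\section{Absence of a duality gap}
\label{gap}
\begin{Theorem}\label{nogap}
For every $P_0\in H$, every $T>0$ and every weight $h$,
$$
\mathcal I_h=\mathcal J_h=
\min\Big\{\int h\,de:\ (Z,M)\text{ a sub-solution}\Big\}.
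$$
In particular, $\mathcal I=\mathcal J$.
\end{Theorem}

We need to turn a sub-solution into a weak solution with exactly the same initial
condition. We rely on \cite[Proposition 3.3 of the arXiv version]{DS}, in its
periodic form (see \cite{Wi,Sz}). In the notation of \cite{DS}, one takes
$v_0=Z$, $u_0=M-\frac1d(\tr M)\I$ and $\bar e=\frac12\tr M$.

\begin{Theorem}[De Lellis--Sz\'ekelyhidi]\label{DLS}
Let $(Z,M)$ be smooth on $[t_0,t_1]\times D$, with $M$ symmetric,
$\dv Z=0$, $\partial_tZ+\PP\dv M=0$ and $M>Z\otimes Z$ everywhere. Then there are
infinitely many weakly continuous weak solutions $V:[t_0,t_1]\to H$ such that
$V(t_0)=Z(t_0)$, $V(t_1)=Z(t_1)$ and $|V|^2=\tr M$ almost everywhere.
\end{Theorem}

\begin{Lemma}\label{realize}
Let $(Z,M)$ be a sub-solution on $[a,T]$ with bounded energy $e(t)$, and let
$\varepsilon>0$.

(a) There is a weak solution $V$ on $[a,T]$, with initial condition $Z(a)$ and
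bounded energy, such that $\int_a^T|\frac12\|V\|^2-e|\,dt\le\varepsilon$.

(b) Suppose that $\esssup_{[t,T]}e<K$ for every $t\in(a,T)$. Then $V$ can be
chosen with $\frac12\|V\|^2\le K$. Moreover, there are infinitely many weak
solutions with initial condition $Z(a)$ and $\frac12\|V\|^2=K$ almost everywhere.
\end{Lemma}

\subsection*{Proof of Lemma \ref{realize}}
For $f\in H$ let $\mathcal Rf=2\nabla^s\Delta^{-1}f$, where $\Delta^{-1}$
vanishes on constants. This matrix field is symmetric and trace-free, and
$\dv\mathcal Rf=f-\int_Df$. Since $\mathcal R:H\to L^2$ is compact,
$\mathcal RZ$ belongs to $C([a,T];L^2)$. Note also that the mean of $Z(t)$ is
constant.

Take a smooth, locally finite partition of unity $(\chi_k)_{k\ge1}$ on $(a,T)$,
with compact supports $I_k$. Fix $\theta_k>0$ with
$(1+dT)\sum\theta_k\le\varepsilon$. Let $(Z_k,M_k)$ be the space-time
mollification of $(Z,M)$ at a scale less than
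$\frac12\mathrm{dist}(I_k,\{a,T\})$, and let $e_k$ be its energy. Near
$I_k\times D$ we have $\partial_tZ_k+\PP\dv M_k=0$ and $M_k\ge Z_k\otimes Z_k$.
We choose the scale so small that
$$
\int_{I_k}|e_k-e|\,dt\le\theta_k,\qquad
\sup_{I_k}\,(1+|\chi_k'|)\,\|\mathcal R(Z_k-Z)\|\le\theta_k .
$$
With $\sigma=\sum\chi_k\theta_k>0$, define on $(a,T)\times D$
\begin{gather*}
\tilde Z=\sum\chi_kZ_k,\qquad
S=-\sum\chi_k'\mathcal RZ_k=-\sum\chi_k'\mathcal R(Z_k-Z),\\
\tilde M=\sum\chi_kM_k+S+\sqrt{|S|^2+\sigma^2}\;\I ,
\end{gather*}
where $|S|$ is the Euclidean norm. These fields are smooth. All the $Z_k$ have
the same mean, so $\dv S=-\sum\chi_k'Z_k$, and therefore
$\partial_t\tilde Z+\PP\dv\tilde M=0$. By convexity,
$\tilde M>\sum\chi_kM_k\ge\tilde Z\otimes\tilde Z$.

Let $\vartheta(t)=\sum_{k:\,t\in I_k}\theta_k$. The quantities $\sigma$, $\|S\|$
and $\|\mathcal R(\tilde Z-Z)\|$ are all at most $\vartheta$. So the energy
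$\tilde e$ of $(\tilde Z,\tilde M)$ satisfies
\begin{equation}\label{etilde}
0\le\tilde e-\sum\chi_ke_k\le d\,\vartheta .
\end{equation}
It is therefore bounded, and $\int_a^T|\tilde e-e|\,dt\le\varepsilon$. As
$t\downarrow a$ we have $\vartheta(t)\to0$, so that
$\tilde Z(t)-Z(t)=\dv\mathcal R(\tilde Z-Z)(t)$ tends to $0$ in the sense of
distributions. Hence $\tilde Z(t)\rightharpoonup Z(a)$.

Choose an increasing sequence $(t_j)_{j\in\mathbb Z}$ with limits $a$ and $T$.
Apply Theorem \ref{DLS} to $(\tilde Z,\tilde M)$ on each $[t_j,t_{j+1}]$ and
concatenate the solutions. The resulting field $V$ has energy $\tilde e$ almost
everywhere and solves the equations on each $[t_{-j},t_j]$, with
$V(t_{\pm j})=\tilde Z(t_{\pm j})$. Letting $j\to\infty$ in the weak formulation
proves (a).

In case (b) there are numbers $\delta_k>0$, independent of the mollification
scales, such that $e_k\le K-\delta_k$ on $I_k$. The function
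$\delta=\sum\chi_k\delta_k$ is continuous and positive on $(a,T)$. We require in
addition that $d\,\theta_k<2^{-k}\min_{I_k}\delta$. Then $d\,\vartheta<\delta$,
and (\ref{etilde}) gives $\tilde e<K$. For the last assertion, replace $\tilde M$
by $\tilde M+\frac2d(K-\tilde e)\I$ before applying Theorem \ref{DLS}. \qed

\subsection*{Proof of Theorem \ref{nogap}}
By (\ref{weakdual}), $\mathcal J_h\le\mathcal I_h$. In view of Proposition
\ref{minimax}(a), it is enough to show that $\mathcal I_h\le\int h\,de$ for every
sub-solution $(Z,M)$.

Extend $(Z,M)$ to $t<0$ by $(P_0,|P_0|^2\I)$. The inequality
$M\ge Z\otimes Z$ is preserved. Since $\I:\nabla^sA=0$ for divergence-free $A$,
the extended pair solves $\partial_tZ+\PP\dv M=0$ on $(-\infty,T)$. Convolve it
in time with a smooth probability density supported in $(0,\tau)$. The result
still equals $(P_0,|P_0|^2\I)$ for $t<0$. So its restriction to $Q$ is a
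sub-solution with initial condition $P_0$. Its energy $e_\tau$ is bounded, and
$$
\int_0^The_\tau\,dt\le\int\Big(\max_{[t,t+\tau]\cap[0,T]}h\Big)\,de(t)
+d\,\tau K_0\max h .
$$
Lemma \ref{realize}(a) gives $\mathcal I_h\le\int_0^The_\tau\,dt$. We conclude by
letting $\tau\to0$. \qed

\begin{rem}
With $h=1$, Brenier's restriction to short times cannot be removed for any
nonzero $P_0$ of zero mean. Indeed, put $S=\mathcal RP_0$. The pair $Z=0$,
$M=(S+|S|\I)\,dx\,\delta_0(dt)$ is a sub-solution, so
$\mathcal J\le\frac d2\int_D|S|$ for all $T$. For large $T$ this is less than
$TK_0$, which is the value that $\mathcal J$ takes when a smooth solution is
recovered.
\end{rem}

\section{Recovery of solutions: a necessary and sufficient condition}
\label{recovery}
\begin{Theorem}\label{iff}
For every $P_0\in H$ and every $T>0$, we have
$\mathcal I_\ad=\mathcal J_\ad\le TK_0$. The following are equivalent:

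i) $\mathcal J_\ad=TK_0$;

ii) there is exactly one admissible weak solution on $[0,T]$;

iii) there is at most one conservative weak solution on $[0,T]$.

\noindent
If they fail, there are infinitely many conservative weak solutions. In all
cases, every admissible weak solution $V$ and every pair $(h,E)$ with $h\ge1$
satisfy
\begin{equation}\label{apost}
\|V(t)-U(t)\|^2\le\frac{2\,(TK_0-F_\ad[h,E])}{\Theta(t)},\qquad 0\le t<T .
\end{equation}
Since $\Theta(t)\ge T-t$, under i)--iii) the velocities $U$ of every maximizing
sequence converge to the solution in $C([0,\tau];H)$, for each $\tau<T$.
\end{Theorem}

\begin{Lemma}\label{dicho}
Every admissible sub-solution satisfies $\int_0^Te\,dt\ge\mathcal I_\ad$.
Moreover, one of the following holds.

(A) There is exactly one admissible sub-solution. It is $(V,V\otimes V)$, where
$V$ is a conservative weak solution.

(B) There are infinitely many conservative weak solutions, and
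$\mathcal I_\ad<TK_0$.
\end{Lemma}

\subsection*{Proof of Lemma \ref{dicho}}
Admissible sub-solutions form a convex set, which is nonempty by Proposition
\ref{minimax}(b). By weak continuity, they satisfy $\|Z(t)\|\le\|P_0\|$ for every
$t$. Let $a$ be the infimum of the times $t\in[0,T)$ at which this inequality is
strict for at least one of them, with $a=T$ if there is no such time.

On $[0,a)$ every admissible sub-solution has
$K_0=\frac12\|Z\|^2\le e\le K_0$, hence $M=Z\otimes Z$. Two of them have the same
$Z$ on $[0,a)$, since otherwise their midpoint would have a smaller norm at some
time. If $a=T$, this is (A), and the first assertion is clear.

Suppose that $a<T$. Choose times $t_n\in[a,T)$ tending to $a$, and admissible
sub-solutions $(Z^n,M^n)$ with $k_n=\frac12\|Z^n(t_n)\|^2<K_0$. By Proposition
\ref{minimax}(b), applied on $[t_n,T]$ with initial condition $Z^n(t_n)$, we can
modify $(Z^n,M^n)$ after $t_n$ so that its energy is at most $k_n$ there. Then
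$$
(Z',M')=\sum_{n\ge1}2^{-n}(Z^n,M^n)
$$
is admissible, and its energy satisfies $\esssup_{[t,T]}e'<K_0$ for every
$t\in(a,T)$.

Let $(Z,M)$ be any admissible sub-solution and let $\theta\in(0,1)$. On $[a,T]$,
the pair $(1-\theta)(Z,M)+\theta(Z',M')$ satisfies the hypothesis of Lemma
\ref{realize}(b) with $K=K_0$. On $[0,a]$ it is a conservative weak solution. We
concatenate this solution with those given by Lemma \ref{realize}(b). This
produces infinitely many conservative weak solutions. It also produces admissible
weak solutions with
$$
\frac12\int_Q|V|^2\le\int_0^Te\,dt+\theta TK_0+\varepsilon .
$$
Hence $\mathcal I_\ad\le\int_0^Te\,dt$. The choice $(Z,M)=(Z',M')$ gives
$\mathcal I_\ad<TK_0$. \qed

\subsection*{Proof of Theorem \ref{iff}}
Let $V$ be an admissible weak solution, let $e=\frac12\|V\|^2$, and let $h\ge1$.
By (\ref{weakdual}),
$$
F_\ad[h,E]\le\int_0^T\big(e+(h-1)(e-K_0)\big)\,dt\le\int_0^Te\,dt .
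$$
So $\mathcal J_\ad\le\mathcal I_\ad$. Proposition \ref{minimax}(b) and Lemma
\ref{dicho} give $\mathcal I_\ad\le\mathcal J_\ad\le TK_0$. Statements i)--iii)
all hold in case (A) and all fail in case (B).

For admissible $V$, the right-hand side of (\ref{master}) is at most
$\Theta(0)K_0$. Since $\Theta(0)K_0-F_h[E]=TK_0-F_\ad[h,E]$, this proves
(\ref{apost}) for almost every $t$. It extends to every $t<T$, because $U$ is
continuous and $V$ is weakly continuous. \qed

\begin{rem}
As a supremum of continuous functions, $\mathcal J_\ad$ is lower semi-continuous
in $P_0$. So the data satisfying i) form a $G_\delta$ subset of $H$. When $d=2$
this set contains all smooth data. The solution is thus unique, and is recovered,
for Baire-generic $P_0$. Generic well-posedness in two dimensions is a theorem of
Galeati \cite{Ga}.
\end{rem}

\section{Exponential weights and dissipative solutions}
\label{expo}
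We now return to a weight fixed in advance, for which maximizers always exist.

\begin{Theorem}\label{gamma}
Let $P_0\in H$ and $T>0$. For each $\gamma>0$, take any maximizer of $F_h$ with
$h(t)=\exp(-\gamma t)$, and let $U_\gamma$ be its velocity (\ref{ABU}).

i) The distance in $L^2(Q)$ from $U_\gamma$ to the set of weak solutions with
initial condition $P_0$ is at most $\|P_0\|/\sqrt\gamma$.

ii) Every sequence $\gamma\to\infty$ has a subsequence along which
$U_\gamma\rightharpoonup Z$ in $L^2(Q)$, where $(Z,M)$ is an admissible
sub-solution with nonincreasing energy.

iii) Let $0<\tau\le T$. If there is only one admissible weak solution $V$ on
$[0,\tau]$, then $U_\gamma\to V$ strongly in $L^2([0,\tau]\times D)$ as
$\gamma\to\infty$.
\end{Theorem}

The velocity of an admissible sub-solution is a dissipative solution in the sense
of Lions, by the usual relative energy computation; see \cite{BDS}. So ii)
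provides a link of the kind asked for in \cite{Vo1}.

\subsection*{Proof of Theorem \ref{gamma}}
Fix $\gamma$ and $\delta\in(0,T)$, and put $t_1=T-\delta$. By Theorem \ref{nogap}
there is a weak solution $V_\gamma$ whose energy $e=\frac12\|V_\gamma\|^2$
satisfies
$$
0\le\varepsilon:=\int_0^The\,dt-\mathcal J_h\le\delta\,\Theta(t_1).
$$
Introduce
$$
m(t)=\frac1{\Theta(t)}\Big(\mathcal J_h-\int_0^the\,ds\Big)
=\frac1{\Theta(t)}\Big(\int_t^The\,ds-\varepsilon\Big).
$$
For a maximizer, (\ref{master}) reads
\begin{equation}\label{em}
\frac12\|V_\gamma-U_\gamma\|^2\le e-m\qquad\text{almost everywhere.}
\end{equation}
On the other hand, $m'=-(h/\Theta)(e-m)$ and $h/\Theta\ge\gamma$. So $m$ is
nonincreasing, and $\gamma(e-m)\le-m'$. We have $m(0)\le K_0$ by (\ref{upper}),
and $m(t_1)\ge-\delta$. Therefore
\begin{equation}\label{early}
\int_0^{t_1}(e-m)\,dt\le\frac{K_0+\delta}\gamma .
\end{equation}
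On the remaining interval,
\begin{equation}\label{tail}
\int_{t_1}^Te\,dt\le\frac{\Theta(t_1)m(t_1)+\varepsilon}{h(T)}
\le\delta\exp(\gamma\delta)(K_0+\delta).
\end{equation}
Since $U_\gamma\in L^2(Q)$, estimates (\ref{em})--(\ref{tail}) give
$$
\limsup_{\delta\to0}\int_Q|V_\gamma-U_\gamma|^2\le\frac{2K_0}\gamma ,
$$
which proves i).

Now choose $\delta=\delta(\gamma)\le1/\gamma$ so small that
$V_\gamma-U_\gamma\to0$ in $L^2(Q)$ as $\gamma\to\infty$. Let $\mu_\gamma$ be
equal to $\max(m,0)$ on $[0,t_1]$ and to $0$ afterwards. This function is
nonincreasing, with values in $[0,K_0]$. By (\ref{early}) and (\ref{tail}),
$$
\tfrac12\|V_\gamma\|^2-\mu_\gamma\to0\qquad\text{in }L^1(0,T).
$$
Along a subsequence, Helly's theorem gives $\mu_\gamma\to\mu$ in $L^1(0,T)$, and
$(V_\gamma,V_\gamma\otimes V_\gamma)$ converges in $\mathcal X$ to a pair
$(Z,M)$. This pair satisfies (\ref{sub}) and has energy $\mu\,dt$, which proves
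ii).

Under the hypothesis of iii), case (A) of Lemma \ref{dicho} holds on $[0,\tau]$.
Hence $Z=V$ and $\mu=\frac12\|V\|^2$ on that interval. So $V_\gamma$ converges to
$V$ weakly in $L^2([0,\tau]\times D)$, with convergence of the norms, and
therefore strongly. The same is true of $U_\gamma$. As the limit does not depend
on the subsequence, iii) follows. \qed

\section{An Osgood condition}
\label{osgood}
For $P\in H$ and $r>0$, let
$$
\Lambda_P(r)=\min\big\{\|\nabla^sW\|_\infty:\ W\in H,\ \|W-P\|\le r\big\},
$$
where $\|\cdot\|_\infty$ is the essential supremum of the operator norm.

\begin{Theorem}\label{osg}
Let $V$ be an admissible weak solution on $[0,T]$, and let $\lambda$ be a
positive nonincreasing function on some interval $(0,r_0]$.

(a) If $\Lambda_{V(t)}\le\lambda$ on $(0,r_0]$ for almost every $t$, and
$\int_0\frac{dr}{r\lambda(r)}=\infty$, then $V$ is the only admissible weak
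solution. It is thus recovered by Theorems \ref{iff} and \ref{gamma}.

(b) If $\Lambda_{V(t)}\ge\lambda$ on $(0,r_0]$ for almost every $t$, and
$\int_0\frac{dr}{r\lambda(r)}<\infty$, then $\mathcal J_\ad<TK_0$ and there are
infinitely many conservative weak solutions.

In particular, a nonconstant stationary weak solution $P_0$ is unique among
admissible weak solutions if and only if
$$
\int_0\frac{dr}{r\Lambda_{P_0}(r)}=\infty .
$$
\end{Theorem}

Part (a) is in the spirit of Yudovich's argument \cite{Yu}. Part (b) is a direct
consequence of duality.

\subsection*{Proof of Theorem \ref{osg}}
We begin with (b). Suppose that $\mathcal J_\ad=TK_0$. For small $\delta>0$, take
$(h,E)$ with $h\ge1$ and $F_\ad[h,E]\ge TK_0-\delta$. The function
$r(t)=\sqrt{2\delta/\Theta(t)}$ is increasing, and $r(T/2)\le2\sqrt{\delta/T}$.
By (\ref{apost}) and (\ref{Bbound}), for almost every $t$,
$$
\|V-U\|\le r,\qquad
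\|\nabla^sU\|_\infty\le\frac{(d-1)h}{2\Theta}=(d-1)\frac{r'}r .
$$
Hence $\lambda(r)\le(d-1)r'/r$ almost everywhere on $[0,T/2]$, and so
$$
\frac T2\le(d-1)\int_0^{2\sqrt{\delta/T}}\frac{dr}{r\lambda(r)} .
$$
This is false for small $\delta$. Theorem \ref{iff} now gives (b).

For (a), we may assume that $\lambda\ge1$. For large $k$, set
$$
\ell_k=2^{-2^k},\qquad r_k=\ell_k^{2+d/2},\qquad\lambda_k=\lambda(r_k).
$$
Since $\int_{r_{k+1}}^{r_k}\frac{dr}{r\lambda(r)}\le C2^k/\lambda_k$, the series
$\sum2^k/\lambda_k$ diverges. Call $k$ \emph{good} if
$\lambda_k\le\ell_k^{-1/8}$. The other indices contribute a finite sum, so
\begin{equation}\label{good}
\sum_{k\text{ good}}2^k/\lambda_k=\infty .
\end{equation}

Fix $k$, and denote mollification in $x$ at scale $\ell=\ell_k$ by a subscript
$\ell$. Constants will not depend on $k$ or $t$. For almost every $t$, write
$V(t)=W+N$ with $\|N\|\le r_k$ and $\|\nabla^sW\|_\infty\le\lambda_k$. Korn's
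inequality gives $\|\nabla W\|_{L^4}\le C\lambda_k$, and therefore
$$
\|W_\ell\cdot\nabla W_\ell-(W\cdot\nabla W)_\ell\|
\le C\ell\|\nabla W\|_{L^4}^2\le C\ell\lambda_k^2 .
$$
By Young's inequality, each of
$$
\|\nabla N_\ell\|_\infty,\qquad
\|\dv(V\otimes V-W\otimes W)_\ell\|,\qquad
\|V_\ell\cdot\nabla V_\ell-W_\ell\cdot\nabla W_\ell\|
$$
is at most $Cr_k\ell^{-1-d/2}=C\ell$. Put
$$
f=\partial_tV_\ell+\PP(V_\ell\cdot\nabla V_\ell)
=\PP\big(V_\ell\cdot\nabla V_\ell-\dv(V\otimes V)_\ell\big).
$$
We have shown that
$$
\|\nabla^sV_\ell\|_\infty\le C\lambda_k,\qquad
\|V-V_\ell\|\le C\ell\lambda_k,\qquad\|f\|\le C\ell\lambda_k^2 .
$$
By weak continuity, the second bound holds for every $t$.

Let $\tilde V$ be another admissible weak solution, and set
$$
y=\big(\|P_0\|^2-\|\tilde V\|^2+\|\tilde V-V\|^2\big)^{1/2}.
$$
Define $y_\ell$ in the same way, with $V_\ell$ in place of $V$. Then
$|y-y_\ell|\le C\ell\lambda_k$. The function
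$y_\ell^2=\|P_0\|^2-2\langle\tilde V,V_\ell\rangle+\|V_\ell\|^2$ is Lipschitz in
time. Testing the equation for $\tilde V$ with $V_\ell$, we find
\begin{align*}
\frac12\frac d{dt}y_\ell^2
&=-\int_D(\tilde V-V_\ell)\cdot(\nabla^sV_\ell)(\tilde V-V_\ell)
-\langle f,\tilde V-V_\ell\rangle\\
&\le C\lambda_ky_\ell^2+\|f\|\,y_\ell .
\end{align*}
Gronwall's lemma yields, for $s\le t$,
\begin{equation}\label{gron}
y(t)\le\exp\big(C\lambda_k(t-s)\big)\big(y(s)+C\ell_k\lambda_k^2\big).
\end{equation}

Along good indices $y_\ell\to y$ uniformly, so $y$ is continuous, and $y(0)=0$.
Suppose that $y$ is not identically zero. For large $k$, let $s_k$ be the first
time at which $y=\ell_k^{1/4}$. Then $s_{k+1}<s_k$ and
$y(s_{k+1})=\ell_k^{1/2}$. For large good $k$ we have
$C\ell_k\lambda_k^2\le\ell_k^{1/2}$, so (\ref{gron}) gives
$s_k-s_{k+1}\ge C^{-1}2^k/\lambda_k$. This contradicts (\ref{good}). Hence $y=0$
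and $\tilde V=V$. \qed

\begin{rem}
If $d=2$ and the vorticity is bounded, then mollification at a scale proportional
to $r$ shows that $\Lambda_{V(t)}(r)\le C|\log r|$. So every Yudovich solution is
recovered for every $T$, even when its symmetric gradient is unbounded.
\end{rem}

\begin{rem}
Let $P_0=(u(x_2),0,\dots,0)$, where $u$ is continuous, smooth away from $0$, and
$u'(s)=|\log|s||^\alpha$ near $0$, with $\alpha>0$. Then $\Lambda_{P_0}(r)$ is
comparable to $|\log r|^\alpha$ for small $r$. The upper bound again follows by
mollification. For the lower bound, let $\|W-P_0\|\le r$ and $\ell^{1+d/2}=r$.
Then
$$
C^{-1}|\log\ell|^\alpha\le\|\nabla^s(P_0)_\ell\|_\infty\le\|\nabla^sW\|_\infty+C .
$$
So this shear flow is the unique admissible solution exactly when $\alpha\le1$.
By comparison, the non-uniqueness results of \cite{Sz,Me,CZZ} concern data whose
gradient is singular at least like a power of the scale.
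\end{rem}

\end{document}
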